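\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}

\title{A short proof of the Yaglom limit theorem for continuous-state branching processes in Brownian random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li, Zheng and Zhou showed that a subcritical stable continuous-state branching process in a Brownian random environment has a Yaglom limit, that this limit does not depend on the initial state, and that its Laplace transform is given by a Kummer function. We give a short proof of their theorem, in which one argument covers the weakly, intermediately and strongly subcritical regimes. It rests on a change of drift, Brownian scaling and Gronwall's inequality. Neither the laws of exponential functionals of Brownian motion nor the exact asymptotics of the survival probability are needed.
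\end{abstract}

\section{Introduction}

A Galton--Watson process in random environment, in the sense of Smith and Wilkinson \cite{SW}, is a population model whose offspring law is drawn afresh in each generation. If the logarithm of the offspring mean has negative expectation, the population dies out. The speed of extinction falls into three regimes, called weakly, intermediately and strongly subcritical; see Geiger et al.\ \cite{GKV}. It is natural to ask for the Yaglom limit, which is the limiting law of the population size given survival, and to ask whether it remembers the initial state. Bansaye \cite{Ban} proved that it does not in the last two regimes, and left the first one open.

The diffusion counterpart of this model was obtained by Kurtz \cite{Kur} and studied by B\"oinghoff and Hutzenthaler \cite{BH}. Palau and Pardo \cite{PP} allowed jumps, which led to the continuous-state branching processes in a Brownian random environment (CBBREs). For stable CBBREs, Li, Zheng and Zhou \cite{LZZ} computed the Yaglom limit in all three regimes and found that it never depends on the initial state. Our purpose is to give a simpler proof of their result.

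Fix $c,\sigma>0$, $\alpha\in\mathbb R$ and $\beta\in(0,1]$, and consider the branching mechanism
\begin{equation}\label{bm}
\psi(\lambda)=-\alpha\lambda+c\lambda^{1+\beta},\qquad\lambda\ge0.
\end{equation}
For $\beta<1$, the corresponding CBBRE is the unique non-negative strong solution of
\begin{equation}\label{sde}
Z_t=Z_0+\alpha\int_0^tZ_s\,\dd s+\sigma\int_0^tZ_s\,\dd B^{(e)}_s
+\int_0^t\int_0^\infty\int_0^{Z_{s-}}y\,\tilde N(\dd s,\dd y,\dd v).
\end{equation}
Here $B^{(e)}$ is a Brownian motion and $\tilde N$ is an independent compensated Poisson random measure with intensity $\frac{c\beta(\beta+1)}{\Gamma(1-\beta)}y^{-2-\beta}\,\dd s\,\dd y\,\dd v$. For $\beta=1$, the last term of \eqref{sde} is replaced by $\int_0^t\sqrt{2cZ_s}\,\dd B^{(b)}_s$, where $B^{(b)}$ is a Brownian motion independent of $B^{(e)}$. We write $\PP^z$ and $\E^z$ when $Z_0=z$.

Put $\m=\alpha-\sigma^2/2$ and $K_t=\sigma B^{(e)}_t+\m t$. The law of $Z_t$ given the environment is determined by
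\begin{equation}\label{quenched}
\E^z\big[\exp(-\lambda Z_t\e^{-K_t})\,\big|\,K\big]
=\exp\bigg\{-z\Big(\lambda^{-\beta}+c\beta\int_0^t\e^{-\beta K_s}\,\dd s\Big)^{-1/\beta}\bigg\},
\qquad t,z,\lambda>0;
\end{equation}
see \cite[Examples 2 and 3, (14) and (16)]{PP}, and also \cite[Corollary 3]{BH} for $\beta=1$. Apart from the construction of $Z$, this is the only fact about CBBREs that our proof takes from the literature.

The process is \emph{subcritical} if $\m<0$. By \cite{BH,PP}, the survival probability $\PP^z(Z_t>0)$ is then of order
\begin{itemize}
\item $t^{-3/2}\e^{-\m^2t/(2\sigma^2)}$ in the \emph{weakly subcritical} regime $-\sigma^2<\m<0$;
\item $t^{-1/2}\e^{-\sigma^2t/2}$ in the \emph{intermediately subcritical} regime $\m=-\sigma^2$;
\item $\e^{(\m+\sigma^2/2)t}$ in the \emph{strongly subcritical} regime $\m<-\sigma^2$.
\end{itemize}
These estimates will not be used. The Yaglom limit from $z>0$ is the weak limit of $\PP^z(Z_t\in\cdot\mid Z_t>0)$ as $t\to\infty$, and we denote its Laplace transform by $\mathcal L(z,\lambda)$. The result to be proved is \cite[Theorem 1.1]{LZZ}.

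\begin{theorem}[Li, Zheng and Zhou]\label{main}
Let $Z$ be a subcritical CBBRE with branching mechanism \eqref{bm}. Then the Yaglom limit exists for every $z>0$ and does not depend on $z$. With $\Theta=\frac{\m}{\sigma^2}\vee(-1)$ and $\gamma=\frac{4c}{\beta\sigma^2}$, we have for all $\lambda>0$
\begin{equation}\label{formula}
\mathcal L(z,\lambda)=1-\Big(\frac{\gamma\lambda^\beta}{2}\Big)^{\frac1\beta\left(\Theta-\frac{2\m}{\sigma^2}\right)}
U\bigg(\frac1\beta\Big(\Theta-\frac{2\m}{\sigma^2}\Big),\,1+\frac2\beta\Big(\Theta-\frac{\m}{\sigma^2}\Big),\,\frac{\gamma\lambda^\beta}{2}\bigg),
\end{equation}
where $U$ is the Kummer function
\[
U(a,b,r)=\frac1{\Gamma(a)}\int_0^\infty\e^{-rs}s^{a-1}(1+s)^{b-a-1}\,\dd s,\qquad a,r>0,\ b\in\mathbb R.
\]
\end{theorem}

\begin{remark}
The proof in \cite{LZZ} also starts from \eqref{quenched}. It finds the exact asymptotics of $\E^z[1-\e^{-\lambda Z_t}]$ and of $\PP^z(Z_t>0)$ in each regime, and then divides. The weakly subcritical regime requires Yor's joint density \cite{Yor} of Brownian motion and its exponential functional, the evaluation of Bessel integrals, and a comparison of two auxiliary measures through their moment generating functions. The other two regimes require second moment estimates, a limit theorem from \cite{BH} and Dufresne's identity \cite{Duf}. We use none of these. We show instead that the quotient satisfies a differential equation, up to an error that tends to zero. Neither the equation nor its boundary condition involves $z$, which explains why the initial state is forgotten.
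\end{remark}

\begin{remark}
Several ingredients have precedents. In another variable, the limiting equation and the uniqueness of its solution appear in Li \cite[Section 2]{Li}. That paper classifies the quasi-stationary distributions of $Z$ and their domains of attraction, and takes Theorem \ref{main} as an input. Passing from a ratio limit in time to an eigenfunction is a familiar step in strong ratio limit theorems; see Pinchover \cite{Pin} and Kolb and Steinsaltz \cite{KS}. The change of drift is standard for subcritical processes in random environment \cite{GKV,BH,LZZ}. Discarding a very unlikely event against a subexponential lower bound is in the spirit of Kingman and Orey \cite{KO}. Our contribution is Proposition \ref{rate}, which obtains the required ratio limit directly by differentiating a rescaled Brownian path with respect to the time horizon, and the observation that this suffices for the theorem.
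\end{remark}

\section{Proofs}

Fix $z>0$ and introduce the positive constants
\[
\eta=-\frac{2\m}{\beta\sigma^2},\qquad q=\frac1\beta,\qquad p=q\wedge\frac\eta2,\qquad a=\eta-p,\qquad\rho=ap.
\]
Since $p=-\Theta/\beta$, the first two arguments of $U$ in \eqref{formula} are $a$ and $1+a-p$. The substitution $v=rs$ in the integral for $U$ turns \eqref{formula} into
\begin{equation}\label{h}
\mathcal L(z,\lambda)=1-h\Big(\frac{2}{\gamma\lambda^\beta}\Big),\qquad
h(x)=\frac1{\Gamma(a)}\int_0^\infty(1+xv)^{-p}\,v^{a-1}\e^{-v}\,\dd v.
\end{equation}
We change variables accordingly. For $t,x>0$, let $T=2t/(\beta\sigma)^2$ and $\lambda=(\gamma x/2)^{-q}$, and put
\[
u(t,x)=\E^z\big[1-\e^{-\lambda Z_T}\big],\qquad u(t,0)=\PP^z(Z_T>0).
\]
The function $u(t,\cdot)$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, and
\begin{equation}\label{ratio}
\E^z\big[\e^{-\lambda Z_T}\,\big|\,Z_T>0\big]=1-\frac{u(t,x)}{u(t,0)}.
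\end{equation}
We must therefore show that $u(t,x)/u(t,0)\to h(x)$.

The next lemma describes $u$ in two ways. The first is \cite[Theorem 2.1]{LZZ} in our variables. Define
\[
f(y)=1-\exp\{-z(\gamma y/2)^{-q}\},\qquad
L=x^2\partial_x^2+\big(1+(1+\eta)x\big)\partial_x.
\]

\begin{lemma}\label{dual}
Let $W$ be a Brownian motion started at $0$, with drift $\eta$ and variance $2$ per unit time. For $t>0$,
\begin{align}
u(t,x)&=\E f\Big(\int_0^t\e^{W_s}\,\dd s+x\e^{W_t}\Big),&&x\ge0,\label{rep}\\
\partial_tu(t,x)&=Lu(t,x),&&x>0.\label{pde}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{quenched} at time $T$, with $\lambda$ replaced by the $K$-measurable variable $\lambda\e^{K_T}$, and take expectations. This gives \eqref{rep} for $x>0$, with $W_s=-\beta K_{2s/(\beta\sigma)^2}$. The case $x=0$ follows by monotone convergence.

By It\^o's formula,
\[
\e^{-\lambda Z_T}-\int_0^T\Big(\psi(\lambda)Z_s+\frac{\sigma^2}2\lambda^2Z_s^2\Big)\e^{-\lambda Z_s}\,\dd s,\qquad T\ge0,
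\]
is a local martingale. The integrand is a bounded continuous function of $Z_s$, so this is a martingale. As $Z$ has no fixed jump times, we may take expectations and differentiate in $T$ to get
\[
\partial_Tu=\frac{\sigma^2}2\lambda^2\partial_\lambda^2u-\psi(\lambda)\partial_\lambda u
=\frac{\sigma^2}2(\lambda\partial_\lambda)^2u+(\m-c\lambda^\beta)\lambda\partial_\lambda u.
\]
Since $\lambda\partial_\lambda=-\beta x\partial_x$ and $c\lambda^\beta=\beta\sigma^2/(2x)$, the right-hand side equals $\frac12(\beta\sigma)^2Lu$. This proves \eqref{pde}.
\end{proof}

Two steps remain. From \eqref{rep} we deduce that $\partial_tu$ is close to $-\rho u$. By \eqref{pde}, the quotient $u(t,\cdot)/u(t,0)$ then nearly solves $Lw+\rho w=0$ with $w(0)=1$, and we show that this forces it to be close to $h$.

\subsection{The rate of decay}

In this subsection, $C$ denotes a positive constant that may change from line to line but does not depend on $t$ or $x$. The function $f$ is decreasing, and since $p\le q$,
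\begin{equation}\label{fbounds}
f(y)\le Cy^{-p}\quad(y>0),\qquad f(y)\ge C^{-1}y^{-q}\quad(y\ge1).
\end{equation}
Moreover, $\kappa(y):=-yf'(y)/f(y)$ equals $qr/(\e^r-1)$ with $r=z(\gamma y/2)^{-q}$. Thus $0<\kappa\le q$, and $\kappa(y)\to q$ as $y\to\infty$.

\begin{proposition}\label{rate}
As $t\to\infty$,
\[
\varepsilon(t):=\sup_{x\ge0}\frac{|\partial_tu(t,x)+\rho u(t,x)|}{u(t,0)}\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Let $t>1$ and $\delta=\eta-2p\ge0$. By the choice of $p$, either $\delta=0$ or $p=q$. By the Cameron--Martin formula, the law of $W$ on $[0,t]$ has density $w\mapsto\e^{pw_t-\rho t}$ with respect to the law of Brownian motion with drift $\delta$ and the same variance. Rescaling time to $[0,1]$, we obtain from \eqref{rep}
\begin{equation}\label{tilt}
\e^{\rho t}u(t,x)=\E F(t,x),\qquad F(t,x)=\e^{pX_1}f(Y),
\end{equation}
where
\[
X_s=\sqrt{2t}\,B_s+\delta ts,\qquad Y=t\int_0^1\e^{X_s}\,\dd s+x\e^{X_1},
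\]
and $(B_s)_{0\le s\le1}$ is one standard Brownian motion, the same for all $t$. Note that $F(t,x)\le F(t,0)$.

We can now differentiate in $t$ path by path. Let $\pi$ be the probability measure on $[0,1]$ that has density $t\e^{X_s}/Y$ on $[0,1)$ and mass $x\e^{X_1}/Y$ at $1$. Then
\[
\partial_t\log F=p\Big(\frac{B_1}{\sqrt{2t}}+\delta\Big)
-\kappa(Y)\bigg[\frac{\pi([0,1))}{t}+\int_{[0,1]}\Big(\frac{B_s}{\sqrt{2t}}+\delta s\Big)\pi(\dd s)\bigg].
\]
Writing $S=\max_{s\le1}|B_s|$ and $\bar s=\int s\,\pi(\dd s)$, we get
\begin{equation}\label{logder}
|\partial_t\log F|\le\delta\,|p-\kappa(Y)\bar s|+\frac{2q(1+S)}{\sqrt t}.
\end{equation}
In particular, $|\partial_tF|\le C(1+S)F$. Since $F\le\e^{p(\sqrt{2t}S+\delta t)}$ and $\PP(S>r)\le2\e^{-r^2/2}$, we may differentiate \eqref{tilt} under the expectation. Hence
\begin{equation}\label{goal}
\varepsilon(t)\le\sup_{x\ge0}\frac{\E|\partial_tF(t,x)|}{\E F(t,0)}.
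\end{equation}
We split the numerator according to the size of $S$.

\medskip\noindent\emph{The event $\{S\le t^{1/3}\}$.}
We claim that the right-hand side of \eqref{logder} tends to $0$, uniformly on this event and uniformly in $x$. This is clear for the second term, and the first vanishes if $\delta=0$. Suppose that $\delta>0$, so that $p=q$. On the event, $|X_s-\delta ts|\le2t^{5/6}$ for all $s$. Fix $\theta\in(0,1/2)$. Keeping only the integral over $[1-\theta,1]$ in $Y$, we find
\[
Y\ge\theta t\,\e^{\delta(1-\theta)t-2t^{5/6}}\to\infty,\qquad
\pi([0,1-2\theta])\le\theta^{-1}\e^{-\delta\theta t+4t^{5/6}}\to0.
\]
As $\theta$ is arbitrary, $\kappa(Y)\to q=p$ and $\bar s\to1$ uniformly, which proves the claim. It follows that
\begin{equation}\label{good}
\sup_{x\ge0}\E\big[|\partial_tF(t,x)|;\,S\le t^{1/3}\big]=o\big(\E F(t,0)\big).
\end{equation}

\medskip\noindent\emph{The event $\{S>t^{1/3}\}$.}
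By the first bound in \eqref{fbounds} and Jensen's inequality,
\[
F(t,0)\le C\Big(t\int_{1-1/t}^1\e^{X_s-X_1}\,\dd s\Big)^{-p}
\le C\exp\Big\{pt\int_{1-1/t}^1(X_1-X_s)\,\dd s\Big\}.
\]
The last exponent has the law of the Gaussian variable $p\int_0^1(\sqrt2B_s+\delta s)\,\dd s$, whatever the value of $t$. So $\E[F(t,0)^2]\le C$, and H\"older's inequality with exponents $2,4,4$ gives
\begin{equation}\label{bad}
\sup_{x\ge0}\E\big[|\partial_tF(t,x)|;\,S>t^{1/3}\big]
\le C\,\E\big[F(t,0)(1+S)\mathbf 1_{\{S>t^{1/3}\}}\big]\le C\e^{-t^{2/3}/8}.
\end{equation}
On the other hand, if $S\le1$ and $x=0$, then $X_1\ge\delta t-\sqrt{2t}$ and $Y\le t\e^{\delta t+\sqrt{2t}}$. The second bound in \eqref{fbounds} and the identity $(q-p)\delta=0$ yield
\[
\E F(t,0)\ge\PP(S\le1)\,\e^{p(\delta t-\sqrt{2t})}f\big(t\e^{\delta t+\sqrt{2t}}\big)
\ge C^{-1}t^{-q}\e^{-2q\sqrt{2t}}.
\]
Thus the right-hand side of \eqref{bad} is also $o(\E F(t,0))$. Together with \eqref{goal} and \eqref{good}, this proves the proposition.
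\end{proof}

\subsection{The limiting equation}

The function $h$ in \eqref{h} is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, and it satisfies
\begin{equation}\label{ode}
Lh+\rho h=0,\qquad h(0)=1.
\end{equation}
Indeed, since $\eta=a+p$ and $\rho=ap$, direct differentiation gives
\[
v^{a-1}\e^{-v}\,(L+\rho)(1+xv)^{-p}=p\,\partial_v\big[v^a\e^{-v}(1+xv)^{-p-1}\big],
\]
and the right-hand side integrates to zero over $v\in(0,\infty)$. The following lemma shows that \eqref{ode} is stable under small errors.

\begin{lemma}\label{stable}
Let $g\in C([0,\infty))\cap C^2((0,\infty))$ satisfy $g(0)=0$ and $|Lg+\rho g|\le\varepsilon$ on $(0,\infty)$, where $\varepsilon<\infty$. Then $|g(x)|\le\varepsilon x\e^{\rho x}$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Let $g^*(x)=\max_{[0,x]}|g|$ and $M(x)=x^{1+\eta}\e^{-1/x}$. We have $(Mg')'=x^{-2}M\,Lg$ and $x^{-2}M\le M'$, so
\begin{equation}\label{Mg}
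|(Mg')'(y)|\le\big(\varepsilon+\rho g^*(x)\big)M'(y),\qquad0<y\le x.
\end{equation}
Hence $Mg'$ has a finite limit at $0$. This limit is zero, because $g$ is bounded near $0$ while $\int_0^1\dd y/M(y)=\infty$. Integrating \eqref{Mg} over $(0,x]$ now gives $|g'(x)|\le\varepsilon+\rho g^*(x)$. Therefore $g^*(x)\le\varepsilon x+\rho\int_0^xg^*(y)\,\dd y$, and Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g=u(t,\cdot)/u(t,0)-h$. By \eqref{pde} and \eqref{ode}, we have $g(0)=0$ and $Lg+\rho g=(\partial_tu+\rho u)/u(t,0)$. Lemma \ref{stable} and Proposition \ref{rate} give, for every $x\ge0$,
\[
\Big|\frac{u(t,x)}{u(t,0)}-h(x)\Big|\le\varepsilon(t)\,x\e^{\rho x}\longrightarrow0\qquad(t\to\infty).
\]
By \eqref{ratio}, the Laplace transform of $\PP^z(Z_T\in\cdot\mid Z_T>0)$ converges to $1-h(2/(\gamma\lambda^\beta))$ for every $\lambda>0$. This is the right-hand side of \eqref{formula}, and it does not depend on $z$. It tends to $1$ as $\lambda\downarrow0$, since $h(x)\to0$ as $x\to\infty$ by dominated convergence. By the continuity theorem for Laplace transforms, the conditional laws converge weakly to a probability measure on $[0,\infty)$ with Laplace transform \eqref{formula}. This measure has no atom at $0$, because $h(0)=1$.
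\end{proof}

\end{document}
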